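\documentclass[12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,paralist}
\setdefaultenum{\footnotesize (1.)}{\footnotesize (a)}{\footnotesize (i.)}{\footnotesize A.}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\newenvironment{spoiler}{\par\smallskip\footnotesize\noindent Summary.\ }{\par}
\newenvironment{prose}{\begin{quotation}\footnotesize\noindent[[}{]]\end{quotation}}
\newcommand{\plist}{\begin{compactenum}}
\newcommand{\pliste}{\end{compactenum}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fin}{\mathbb{F}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\DeclareMathOperator{\cl}{cl}
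\DeclareMathOperator{\lead}{lead}

\title{On $k$-summable ultrafilters\\ and sparse sets of sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $k$ we construct a set $S\subseteq\N$ with two properties. Whenever $S$ is
finitely coloured, some infinite sequence has all its sums of at most $k$ terms in one
colour class. Yet no infinite sequence has all its sums of at most $k+1$ terms in $S$.
This solves the sparseness problem of Hindman, Leader and Strauss for the Finite Sums
Theorem. It follows that the $k$-summable ultrafilters form a strictly decreasing
hierarchy whose intersection properly contains the closure of the idempotents.
\end{abstract}

\section*{Introduction}

An ultrafilter on $\N$ is weakly summable if each of its members contains the set
$FS(\mathbf x)$ of all finite sums of an infinite sequence. It is strongly summable if
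such sets form a base. The weakly summable ultrafilters make up the closure of the set
of idempotents \cite{HS}. The strongly summable ones have a very rigid algebra, as shown
by P.~Krautzberger \cite{Kr} and D.~Fern\'andez Bret\'on \cite{FB}, among others. Both
notions involve sums of every length. We study whether the long sums are already forced
by the short ones.

For finite sequences they are not. J.~Ne\v set\v ril and V.~R\"odl \cite{NR} constructed
sets that have the partition property for the sums of $k$ numbers and do not contain all
sums of any $k+1$ numbers. N.~Hindman, I.~Leader and D.~Strauss \cite{HLS} asked for the
infinite analogue. Write $FS_{\le k}(\mathbf x)$ for the set of sums of at most $k$
terms of an infinite sequence.
\begin{quote}
Is there a set $S$ that contains no $FS_{\le k+1}(\mathbf y)$, although every finite
colouring of $S$ has a monochromatic $FS_{\le k}(\mathbf x)$?
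\end{quote}
To our knowledge this was open even for $k=2$, and even if $S$ is only required to
contain no full $FS(\mathbf y)$. The related Question 12 of \cite{HLS} asks for a proof
for sums of two terms that does not also prove the whole Finite Sums Theorem. It has
been studied extensively in reverse mathematics, cf.~\cite{DJSW,CKLZ,LP,CD}.

Our main result, Theorem \ref{thm:main}, gives such a set for every $k$. It also gives a
single set that has the partition property for all $k$ and contains no $FS(\mathbf y)$.

Section \ref{sec:sets} defines the sets, explicitly, from a tower of $\ell$-adic
extensions. Section \ref{sec:key} proves a general theorem on groups of ultrafilters
that allows the sums of length $1,\dots,k$ to be prescribed independently. Section
\ref{sec:main} applies it once on each level of the tower. Each application either finds
the desired sequence or removes a colour.

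Several ingredients come from dynamics. The circle operation and the $\tau$-topology are
taken from the structure theory of minimal flows \cite{EGS,Gl76}. The closure of a set
of arithmetic progressions in a power of a flow was studied by E.~Glasner \cite{Gl94}.
The construction of a sequence by repeatedly shrinking a $k$-tuple of sets follows
B.~Kra, J.~Moreira, F.~Richter and D.~Robertson \cite{KMRR}. They showed that every set
of positive density contains a translate $t+FS_{\le k}(\mathbf x)$. In our problem no
translation is allowed, and removing it is the purpose of Lemma \ref{lem:descent}.

\section{Preliminaries}

We follow \cite{HS} and \cite{Kr} in notation. Sequences are indexed by $\omega$. Let
$\Fin$ be the set of nonempty finite subsets of $\omega$. A sequence $\mathbf s$ in
$\Fin$ is \emph{ordered} if $\max s_n<\min s_{n+1}$ for all $n$. We put
\[
FS_{\le k}(\mathbf x)=\Bigl\{\sum_{n\in t}x_n \Bigm| t\in\Fin,\ |t|\le k\Bigr\}
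\]
and define $FU_{\le k}(\mathbf s)$ in the same way with unions.

Let $G=\Fin\cup\{\emptyset\}$ be the group under symmetric difference, written
multiplicatively. In $\beta G$ we have $A\in pq$ iff $\{s\mid s^{-1}A\in q\}\in p$. All
right translations are continuous, and so are left translations by members of $G$. Put
$\overline A=\{p\mid A\in p\}$ and
\[
\delta\Fin=\bigcap_n\overline{\{s\in\Fin\mid \min s>n\}}.
\]
The inclusion $G\subseteq 2^\omega$ extends to a continuous homomorphism
$\beta G\to2^\omega$ with kernel $\delta\Fin\cup\{\emptyset\}$.

Fix a minimal left ideal $L$ of $\beta G$ and let $J$ be its set of idempotents. The
following facts are standard \cite{HS}. The set $L$ is closed and consists of
nonprincipal ultrafilters, so $J\subseteq\delta\Fin$. We have $pv=p$ for all $p\in L$
and $v\in J$. The sets $vL$, $v\in J$, are groups and partition $L$. Consequently
$p=v(up)$ for $p\in vL$ and $u\in J$, and right multiplication by a member of $uL$ is a
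homeomorphism of $L$.

In a group we write $f^g=g^{-1}fg$. Tuples are multiplied coordinatewise, and maps are
applied to them coordinatewise. A single $p\in\beta G$ acts on a tuple by multiplying
every coordinate from the left. Limits and closures refer to the usual topology of
$\beta G$ unless they are marked with a $\tau$.

\begin{Definition}[The circle operation]
For $B\subseteq L^d$ and $p\in\beta G$, let $p\circ B$ be the set of all $x\in L^d$ such
that $\{s\in G\mid sB\cap O\ne\emptyset\}\in p$ for every neighbourhood $O$ of $x$.
\end{Definition}

Thus $p\circ B$ is the $p$-limit of the sets $s\cl(B)$ in the Vietoris topology. This is
the usual action of $\beta G$ on the flow of closed subsets of $L^d$. It has the
following properties, which we use freely.
\begin{itemize}
\item $p\circ B$ is closed, $pB\subseteq p\circ B$, and $p\circ(q\circ B)=(pq)\circ B$.
\item The map $p\mapsto p\circ B$ is continuous. In particular, if $p_i\to p$,
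$x_i\in p_i\circ B$ and $x_i\to x$, then $x\in p\circ B$.
\item The map $B\mapsto p\circ B$ preserves inclusions, finite unions and finite
Cartesian products. It commutes with right multiplication by members of $(uL)^d$ for
$u\in J$.
\end{itemize}

We quote one theorem from the theory of minimal flows; see \cite[Section IX.1]{Gl76} or
\cite[Chapter 14]{Au}.

\begin{Theorem}[The $\tau$-topology]
Let $u\in J$. Then $\cl_\tau B=uL\cap(u\circ B)$ is the closure operator of a compact
$T_1$ topology on $uL$ in which left and right translations are homeomorphisms.

For a $\tau$-closed subgroup $F$, let $F'$ be the intersection of the $\tau$-closures of
the relative $\tau$-neighbourhoods of $u$ in $F$. Then $F'$ is a $\tau$-closed normal
subgroup of $F$, and $F/F'$ is a compact Hausdorff topological group in the quotient
topology.
\end{Theorem}

The next observations belong to the same circle of ideas, cf.~\cite{EGS}. We include the
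proofs.

\begin{Lemma}[Tools for $\tau$-closed groups]\label{lem:tools}
Let $u,v\in J$ and $p\in L$, and let $F$ be a $\tau$-closed subgroup of $uL$.
\begin{compactenum}[\upshape(a)]
\item If $B\subseteq uL$ is $\tau$-closed and $q\in p\circ B$, then $uq\in(up)B$. In
particular $u\cl(F)\subseteq F$.
\item Let $\rho$ be a $\tau$-continuous map from $F$ to a compact Hausdorff space.
Suppose that $p_i\to p$ in $L$, $f_i\in F$, $\rho(f_i)\to\kappa$ and $p_if_i\to q$. Then
$q\in p\circ F$, and $uq=(up)f$ for some $f\in F$ with $\rho(f)=\kappa$.
\item If $q\in p\circ F$, then $q\circ F\subseteq p\circ F$.
\item $vF$ is a $\tau$-closed subgroup of $vL$.
\item Suppose that $\cl(vF)$ is a minimal flow under right multiplication by $F$. If an
open set $O$ meets $vF$, then $u\circ(O\cap vF)$ contains a coset of $F'$ in $F$.
\end{compactenum}
\end{Lemma}

\begin{proof}\plist
\item For (a), let $h=(up)^{-1}$. Then $hp=u$, so $hq\in uL\cap(u\circ B)=B$. Also
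$uq=(up)(hq)$. The last claim follows from $\cl(F)\subseteq u\circ F$.
\item For (b), note that $q\in p\circ\rho^{-1}[V]$ for every closed neighbourhood $V$ of
$\kappa$, and apply (a).
\item For $f\in F$ we have $f\circ F=f\circ(f^{-1}F)\subseteq u\circ F$. In (c), write
$q=\lim s_if_i$ with $s_i\in G$, $s_i\to p$ and $f_i\in F$. Then
$(s_if_i)\circ F\subseteq s_i(u\circ F)$. In the limit,
$q\circ F\subseteq(pu)\circ F=p\circ F$.
\item For (d), the map $f\mapsto vf$ is a homomorphism. Suppose $q\in vL$ lies in
$v\circ(vF)\subseteq v\circ F$. Then $uq\in F$ by (a), so $q=v(uq)\in vF$.
\item For (e), put $B=\{f\in F\mid vf\in O\}$. By minimality, finitely many right
translates of $O$ by members of $F$ cover $\cl(vF)$. So finitely many right translates
of $B$ cover $F$, and $\cl_\tau B$ contains a nonempty relatively $\tau$-open set
$V\subseteq F$. For $d\in V$ the definition of $F'$ gives
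\[
dF'\subseteq\cl_\tau V\subseteq u\circ B=u\circ(uvB)\subseteq u\circ(vB)
=u\circ(O\cap vF).
\]
\pliste\end{proof}

\section{$k$-summable ultrafilters and triangular maps}\label{sec:sets}

\begin{Definition}[$k$-summable ultrafilters]
An ultrafilter on $\N$ is \emph{$k$-summable} if each of its members contains some
$FS_{\le k}(\mathbf x)$. Let $\Sigma_k$ be the set of these ultrafilters, and let
$\Gamma$ be the set of weakly summable ones.
\end{Definition}

These sets are closed, and $\Sigma_1\supseteq\Sigma_2\supseteq\dots\supseteq\Gamma$. The
sets that separate them are first built in $\Fin$, for a fixed number of colours.

Fix $k,r\ge1$ and a prime $\ell>k+1$. For a nonzero $\ell$-adic integer $z$, let
$\lead(z)\in\{1,\dots,\ell-1\}$ be its lowest nonzero digit. The set
\[
D=\{z\in\Z_\ell\setminus\{0\}\mid\lead(z)\le k\}
\]
is open, and its closure is $D\cup\{0\}$.

\begin{Definition}[Triangular maps]
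Let $X=\Z_\ell^{\,r+1}$, with coordinates $0,\dots,r$. A map $w:X\to X$ is
\emph{triangular} if
\[
w(x)_i=x_i+w_i(x_0,\dots,x_{i-1})\qquad(i\le r)
\]
for arbitrary functions $w_i:\Z_\ell^{\,i}\to\Z_\ell$. The triangular maps form a group
$W$ under composition, and $W$ is closed in $X^X$. For $i\le r$ put
\[
X_i=\{x\mid x_j=0\text{ for all }j<i\},\qquad W_i=\{w\in W\mid w(0)\in X_i\}.
\]
\end{Definition}

The set $W_i$ is the subgroup of triangular maps that preserve $X_i$. For every $w\in W$
we have
\begin{equation}\label{eq:level}
w(x)_i=x_i+w(0)_i\qquad(x\in X_i).
\end{equation}

There are only countably many triangular maps whose functions $w_i$ are locally constant
and integer valued. These maps are continuous and form a dense subset of $W$. List them
as $(\psi_n)_{n\in\omega}$, with each one occurring infinitely often. For
$s=\{n_1<\dots<n_m\}\in G$ let $\varphi_s=\psi_{n_1}\cdots\psi_{n_m}$. Extend
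$s\mapsto\varphi_s$ to a continuous map $\varphi:\beta G\to W$.

\begin{Lemma}\label{lem:phi}
We have $\varphi[\delta\Fin]=W$, and $\varphi_{pq}=\varphi_p\varphi_q$ for all
$p\in\beta G$ and $q\in\delta\Fin$. In particular $\varphi_v=\mathrm{id}$ for $v\in J$.
\end{Lemma}

\begin{proof}\plist
\item Every $w\in W$ is a cluster point of $(\psi_n)$. So $w=\varphi_q$ for some
nonprincipal $q$ that contains the set of singletons.
\item If $\min t>\max s$, then $\varphi_{st}=\varphi_s\varphi_t$. Since $\varphi_s$ is
continuous, $\varphi_{sq}(x)=\varphi_s(\varphi_q(x))$. Now let $s$ tend to $p$.
\pliste\end{proof}

\begin{Definition}[The sparse sets]
$S_{k,r}$ is the set of all $s\in\Fin$ such that $\varphi_s(0)_i\in D$ for every $i<r$
and $\varphi_s(0)_r\equiv1\pmod\ell$.
\end{Definition}

\begin{Proposition}[No unions of $k+1$ terms]\label{prop:sparse}
No sequence $\mathbf s$ of pairwise disjoint members of $\Fin$ satisfies
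$FU_{\le k+1}(\mathbf s)\subseteq S_{k,r}$.
\end{Proposition}

\begin{proof}\plist
\item Suppose $\mathbf s$ does, and let $q$ be a nonprincipal ultrafilter containing
$\{s_n\mid n\in\omega\}$. Then $q\in\delta\Fin$, and $S_{k,r}\in q^j$ for
$1\le j\le k+1$.
\item Put $w=\varphi_q$. By Lemma \ref{lem:phi},
$w^j(0)\in(D\cup\{0\})^r\times(1+\ell\Z_\ell)$ for these $j$.
\item In particular $w(0)\ne0$. Let $z=w(0)_i$ be its first nonzero coordinate. Then
$w\in W_i$, and \eqref{eq:level} gives $w^j(0)_i=jz$.
\item If $i=r$, then $z\equiv2z\equiv1\pmod\ell$, which is impossible.
\item If $i<r$, then $z,2z,\dots,(k+1)z$ all lie in $D$. But their leading digits are
distinct, since $\ell$ is a prime above $k+1$, and $D$ allows only $k$ leading digits.
\pliste\end{proof}

We also need to know how $\varphi$ interacts with the $\tau$-topology.

\begin{Lemma}\label{lem:tauphi}
Let $u\in J$ and $H_u=uL\cap\delta\Fin$.
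\begin{compactenum}[\upshape(a)]
\item $H_u$ is a $\tau$-closed subgroup of $uL$, and $\varphi[H_u]=W$.
\item For $x,y\in X$, the set $\{h\in H_u\mid\varphi_h(x)=y\}$ is $\tau$-closed.
\item The map $h\mapsto\varphi_h(0)_i$ is a $\tau$-continuous homomorphism from
$\{h\in H_u\mid\varphi_h\in W_i\}$ to $\Z_\ell$.
\end{compactenum}
\end{Lemma}

\begin{proof}\plist
\item $H_u$ is the kernel of the homomorphism $uL\to2^\omega$. For $q\in\delta\Fin$ it
contains $uqu$, and $\varphi_{uqu}=\varphi_q$.
\item Let $B\subseteq H_u$ and $h\in\cl_\tau B$. Write $h=\lim s_\nu h_\nu$ with
$s_\nu\in G$, $s_\nu\to u$ and $h_\nu\in B$. Then $h$ and $u$ have the same image in
$2^\omega$, so $h\in H_u$.
\item Moreover $\varphi_h(x)=\lim\varphi_{s_\nu}(\varphi_{h_\nu}(x))$, and
$\varphi_{s_\nu}\to\mathrm{id}$ pointwise. This gives (b).
\item The map in (c) is a homomorphism by \eqref{eq:level}. If
$\varphi[B]\subseteq W_i$, the same formula gives
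\[
\varphi_h(0)_i=\lim\bigl(\varphi_{h_\nu}(0)_i+\varphi_{s_\nu}(0)_i\bigr)
=\lim\varphi_{h_\nu}(0)_i.
\]
Hence preimages of closed sets are $\tau$-closed.
\pliste\end{proof}

\section{Short unions can be prescribed}\label{sec:key}

This section does not use the triangular maps. Throughout it we fix
\begin{itemize}
\item an idempotent $u\in J$ and a $\tau$-closed subgroup $H$ of $uL$ with
$H\subseteq\delta\Fin$;
\item a $\tau$-continuous homomorphism $\chi:H\to\Z_\ell$ and an element $g\in H$;
\item an idempotent $e\in(\beta\N,+)$ all of whose members have positive upper density.
\end{itemize}
Such an $e$ exists because the ultrafilters with this density property form a closed
left ideal of $\beta\N$. Since $e$ is idempotent, the powers $a^n$ of any element of a
compact topological group converge to the identity along $e$.

\begin{Definition}[The core]
Let $F\subseteq H$ be a $\tau$-closed subgroup normalized by $g$. A $\tau$-continuous
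homomorphism $\rho$ from $F$ to a unitary group $U(d)$ is \emph{rigid} if there is
$a\in U(d)$ with $\rho(f^g)=a^{-1}\rho(f)a$ for all $f\in F$. Its kernel is again
$\tau$-closed and normalized by $g$.

Put $F_0=\ker\chi$. If $F_\alpha$ has a nontrivial rigid homomorphism, choose one, call
it $\rho_\alpha$, and put $F_{\alpha+1}=\ker\rho_\alpha$. At limit stages take
intersections. The sequence decreases strictly, so it stops at some $F_\lambda$. From
now on $F$ denotes this last group, which we call the \emph{core}, and
$\pi:F\to F/F'$ denotes the quotient map.
\end{Definition}

Since $a^{jn}\to1$ along $e$, we have for all $\alpha<\lambda$ and $j\ge0$
\begin{equation}\label{eq:rigid}
\lim_{n\to e}\ \sup_{f\in F_\alpha}
\bigl\|\rho_\alpha(f^{g^{jn}})-\rho_\alpha(f)\bigr\|=0,
\end{equation}
where $\|\cdot\|$ is the operator norm. The goal of this section is the following
theorem.

\begin{Theorem}[Prescribing short unions]\label{thm:key}
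There are $v_1,\dots,v_k\in J$ with the following properties.
\begin{compactenum}[\upshape(a)]
\item $v_jF\subseteq\cl(H)$.
\item $v_jF\subseteq\cl\{v_jfg^{jn}\mid f\in F,\ n\in E\}$ for every $E\in e$.
\item Let $A_1,\dots,A_k\subseteq\Fin$ be such that $\overline{A_j}$ meets $v_jF$ for
each $j$. Then there is an ordered sequence all of whose unions of exactly $j$ terms lie
in $A_j$, for $1\le j\le k$.
\end{compactenum}
\end{Theorem}

Above the core, conjugation by $g$ is recurrent by \eqref{eq:rigid}. On the core it
behaves in the opposite way.

\begin{Lemma}[Mixing on the core]\label{lem:mixing}
Let $O_0,\dots,O_k\subseteq F/F'$ be nonempty and open. Then $e$ contains the set of all
$n$ for which some $f\in F$ satisfies $\pi(f^{g^{jn}})\in O_j$ for every $j\le k$.
\end{Lemma}

\begin{proof}\plist
\item Conjugation by $g$ is an automorphism and a $\tau$-homeomorphism of $F$. So it
preserves $F'$ and induces a continuous automorphism $T$ of $F/F'$. This automorphism
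preserves the Haar measure $\mu$.
\item Let $\sigma$ be a nontrivial irreducible unitary representation of $F/F'$. If
$\sigma T^m$ were equivalent to $\sigma$ for some $m\ge1$, then
$\bigoplus_{i<m}\sigma T^i\pi$ would be a nontrivial rigid homomorphism of $F$. Hence
the representations $\sigma T^n$ are pairwise inequivalent.
\item By the orthogonality relations and the Peter--Weyl theorem, $T$ is mixing.
\item Furstenberg's theorem on weak mixing of all orders \cite[Chapter 4]{Fu} says that,
for a weakly mixing transformation,
$\mu(\bigcap_{j\le k}T^{-jn}O_j)\to\prod_{j\le k}\mu(O_j)$ as $n\to\infty$ outside a set
of density zero. Here the limit is positive, and $e$ contains no set of density zero.
\pliste\end{proof}

We now work in $L^{k+1}$, with coordinates $0,\dots,k$. Write
$\bH,\bF_\alpha,\bF,\bF'$ for the $(k+1)$-st Cartesian powers of $H,F_\alpha,F,F'$. All
of them are normalized by
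\[
\gamma=(u,g,g^2,\dots,g^k).
\]
For $B\subseteq L^{k+1}$ and $x\in L^{k+1}$ put
\[
B^+=\bigcap_{E\in e}\cl\Bigl(\bigcup_{n\in E}B\gamma^n\Bigr),
\qquad \theta x=\lim_{n\to e}x\gamma^n .
\]
A point lies in $B^+$ iff it is the limit of a net $x_i\gamma^{n_i}$ with $x_i\in B$ and
$n_i\to e$. Equivalently, each of its neighbourhoods meets $B\gamma^n$ for $e$-almost
all $n$. The set $B^+$ is closed, and it is nonempty if $B$ is. It inherits from $B$
invariance under left multiplication by $G$, and under right multiplication by $\bF$ or
$\bF'$.

Let $E\in e$. For $e$-almost all $m$ we have $E-m\in e$, and for such $m$ the set
$B^+\gamma^m$ lies in the closure of $\bigcup_{n\in E}B\gamma^n$. Therefore
\[
B^{++}\subseteq B^+ .
\]
Since $\{x\}^+=\{\theta x\}$, this also shows that $\theta\theta=\theta$.

\begin{Definition}[Limits of progressions]
Let $\Delta=\{(p,\dots,p)\mid p\in L\}$, and put
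\[
N=(\Delta\bF')^+,\qquad M=\{x\mid x\bF\subseteq N\},\qquad C=M\cap\bH,\qquad Z=C^+ .
\]
\end{Definition}

The following properties are immediate from the preceding remarks and Lemma
\ref{lem:tools}(a).
\begin{itemize}
\item $M\subseteq N$. Both sets are closed and invariant under left multiplication by
$G$, hence by $\beta G$.
\item $N\bF'=N$, $M\bF=M$ and $Z\bF=Z$.
\item $N^+\subseteq N$. As $M^+$ is an $\bF$-invariant subset of $N$, also
$M^+\subseteq M$.
\item $Z^+\subseteq Z\subseteq M\cap\cl(\bH)$, and so $uZ\subseteq C$.
\end{itemize}

\begin{Lemma}\label{lem:nonempty}
$C\cap\bF_0\ne\emptyset$.
\end{Lemma}

\begin{proof}\plist
\item Let $x=\lim_{n\to e}\gamma^n$. Since $\chi(g^{jn})\to0$ along $e$, Lemma
\ref{lem:tools}(b), applied to $H$ and $\chi$ with $p_i=u$, gives $ux\in\bF_0$.
\item Let $h\in\bF$. By Lemma \ref{lem:mixing} there is a net $(n_i,f_i)$ with
$n_i\to e$, $f_i\in F$ and $\pi(f_i^{g^{jn_i}})\to\pi(h_j)$ for all $j\le k$.
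\item The tuple $f_i\gamma^{n_i}$ lies in $\Delta\gamma^{n_i}$, and its $j$-th
coordinate is $g^{jn_i}f_i^{g^{jn_i}}$. Let $y\in N$ be a cluster point of these tuples.
\item By Lemma \ref{lem:tools}(b), $uy\in(ux)h\bF'$. Since $uy\in N$, we get
$(ux)h\in N$. As $h$ was arbitrary, $ux\in M$.
\pliste\end{proof}

So $N$ contains a whole coset of $\bF$. For our induction on colours a coset is not
enough. We need a group, and it has to be recurrent under $\gamma$. The next lemma
provides both.

\begin{Lemma}[Descent to the core]\label{lem:descent}
There is a nonempty closed $Y\subseteq Z$ with $Y\bF=Y$, $Y^+\subseteq Y$ and
$uY\subseteq\bF$.
\end{Lemma}

\begin{spoiler}
We go down the series $(F_\alpha)$. As far as $\rho_\alpha$ can tell, $\gamma^n$
commutes with $\bF_\alpha$ in the limit. So the available values of $\rho_\alpha$ form a
compact semigroup of unitary tuples, and this semigroup must contain the identity.
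\end{spoiler}

\begin{proof}\plist
\item For $\alpha\le\lambda$ we construct $\eta^\alpha\in Z$ with
$\theta\eta^\alpha=\eta^\alpha$ and $u\eta^\alpha\in\bF_\alpha$, in such a way that the
closed sets
\[
Q_\alpha=\prod_{j\le k}\eta^\alpha_j\circ F_\alpha
\]
decrease.

\item For any such $\eta^\alpha$ we have $\eta^\alpha\in Q_\alpha$ and
$Q_\alpha\bF_\alpha=Q_\alpha$. By Lemma \ref{lem:tools}(a),
$uQ_\alpha\subseteq\bF_\alpha$. For $p\in L$, $h\in uL$ and $B\subseteq uL$ we have
\begin{equation}\label{eq:shift}
(p\circ B)h=p\circ(hB^h)\subseteq(ph)\circ B^h.
\end{equation}
Together with $\theta\eta^\alpha=\eta^\alpha$ this gives
$Q_\alpha^+\subseteq Q_\alpha$. So $Y=Z\cap Q_\lambda$ will be as required.

\item To start, take $c\in C\cap\bF_0$ and put $\eta^0=\theta c\in Z$. As in the first
step of the preceding proof, $u\eta^0\in\bF_0$.

\item At a limit $\alpha$, choose $x\in Z\cap\bigcap_{\beta<\alpha}Q_\beta$ by
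compactness and put $\eta^\alpha=\theta x$. This point lies in the same intersection, so
$u\eta^\alpha\in\bF_\alpha$. By Lemma \ref{lem:tools}(c), $Q_\alpha\subseteq Q_\beta$
for all $\beta<\alpha$.

\item For the successor step write $\eta,Q,\rho$ for $\eta^\alpha,Q_\alpha,\rho_\alpha$.
Define $\sigma:Q\to U(d)^{k+1}$ by $\sigma(x)=\rho(ux)$. \emph{The map $\sigma$ is
continuous, and $\sigma(\theta x)=\sigma(x)$.}
\plist
\item For $\kappa\in U(d)^{k+1}$ and $\varepsilon>0$ consider the closed set
\[
Q(\kappa,\varepsilon)=\prod_{j\le k}\eta_j\circ
\{f\in F_\alpha\mid\|\rho(u\eta_j)\rho(f)-\kappa_j\|\le\varepsilon\}.
\]
By Lemma \ref{lem:tools}(a), its points satisfy $\|\sigma(x)-\kappa\|\le\varepsilon$,
where we take the maximum over the coordinates.
\item Conversely, if $x\in Q$ and $\|\sigma(x)-\kappa\|<\varepsilon$, then
$x\in Q(\kappa,\varepsilon)$. Indeed, $F_\alpha$ is the union of the set in braces and
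the $\tau$-closed set defined with $\ge\varepsilon$ instead. Lemma \ref{lem:tools}(a)
rules out the second set.
\item So the preimage of each closed ball is closed. The target is a compact metric
space, hence $\sigma$ is continuous.
\item By \eqref{eq:rigid} and \eqref{eq:shift},
$Q(\kappa,\varepsilon)^+\subseteq Q(\kappa,2\varepsilon)$. Take $\kappa=\sigma(x)$ and
let $\varepsilon\to0$ to get $\sigma(\theta x)=\sigma(x)$.
\pliste

\item \emph{If $x\in C$ and $c\in C\cap\bF_\alpha$, then $xz\in C$ for some
$z\in\bF_\alpha$ with $\rho(z)=\rho(c)$.}
\plist
\item Since $x\in N$, there is a net $x_i=p_ih_i\gamma^{n_i}\to x$ with $p_i\in L$,
$h_i\in\bF'$ and $n_i\to e$.
\item Put $y_i=p_ich_i\gamma^{n_i}$. As $p_ich_i\in M$, these points have a cluster
point $y\in M^+\subseteq M$.
\item We have $y_i=x_iz_i$ with $z_i=(h_i^{-1}ch_i)^{\gamma^{n_i}}\in\bF_\alpha$. Since
$F'\subseteq\ker\rho$, \eqref{eq:rigid} gives $\rho(z_i)\to\rho(c)$.
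\item By Lemma \ref{lem:tools}(b), $uy=xz$ for some $z\in\bF_\alpha$ with
$\rho(z)=\rho(c)$. This point lies in $M\cap\bH=C$.
\pliste

\item \emph{The set $\sigma[Z\cap Q]$ is a semigroup.}
\plist
\item Let $x,x'\in Z\cap Q$ and put $c=ux'\in C\cap\bF_\alpha$. Write
$x=\lim x_i\gamma^{n_i}$ with $x_i\in C$ and $n_i\to e$.
\item By the previous step, choose $z_i\in\bF_\alpha$ with $x_iz_i\in C$ and
$\rho(z_i)=\rho(c)$. Let $y\in Z$ be a cluster point of the points
$x_iz_i\gamma^{n_i}=(x_i\gamma^{n_i})\,z_i^{\gamma^{n_i}}$.
\item By \eqref{eq:rigid} and Lemma \ref{lem:tools}(b), $y_j\in x_j\circ F_\alpha$ for
all $j$, and $\rho(uy)=\rho(ux)\rho(c)$. By Lemma \ref{lem:tools}(c), $y\in Q$. So
$\sigma(y)=\sigma(x)\sigma(x')$.
\pliste

\item A nonempty compact subsemigroup of a compact group contains the identity. Choose
$x\in Z\cap Q$ with $\sigma(x)=1$ and put $\eta^{\alpha+1}=\theta x\in Z\cap Q$. Then
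$\sigma(\eta^{\alpha+1})=1$, that is, $u\eta^{\alpha+1}\in\bF_{\alpha+1}$. Finally
$Q_{\alpha+1}\subseteq Q$ by Lemma \ref{lem:tools}(c).
\pliste\end{proof}

We can now prove the theorem.

\begin{spoiler}
We keep a tuple of sets that meets $\prod_jv_jFg^{jn}$ for some $n$. Such a tuple
contains a progression with an uncontrolled starting point. Under the circle operation
it also yields all progressions that start at $u$ and have the same step modulo $F$.
Left multiplication by the first term of the former carries one of the latter to its
remaining terms. This produces the next member of the sequence.
\end{spoiler}

\begin{proof}[Proof of Theorem \ref{thm:key}]\plist
\item By Zorn's lemma, take $Y$ minimal among the sets described in Lemma
\ref{lem:descent}. Let $Y_1\subseteq Y$ be a minimal flow under right multiplication by
$\bF$. Then $Y_1^+\subseteq Y$ is again such a set, so $Y_1\subseteq Y=Y_1^+$.

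\item Pick $x\in Y_1$, and pick $v_0,\dots,v_k\in J$ with $x_j=v_j(ux_j)$. Since
$ux\in\bF$, we have
\[
Y_1=\cl(x\bF)=\prod_{j\le k}\cl(v_jF).
\]
Each factor is a minimal flow under $F$. Now (a) follows from $Y_1\subseteq Z$, and (b)
follows from $Y_1\subseteq Y_1^+$. Since $ux\in M\cap\bF$, we also have
\begin{equation}\label{eq:FinN}
\bF\subseteq N.
\end{equation}

\item For a tuple $U=(U_0,\dots,U_k)$ of subsets of $G$ with $U_0=G$, put
\[
B_n=\prod_{j\le k}\bigl(\overline{U_j}\cap v_jFg^{jn}\bigr),\qquad
B=\bigcup_{n\in\omega}B_n,\qquad E=\{n\in\omega\mid B_n\ne\emptyset\}.
\]
Call $U$ \emph{large} if $E\ne\emptyset$. Write
$\overline U=L^{k+1}\cap\prod_j\overline{U_j}$. If $m\in E$, the open set
$\overline U\gamma^{-m}$ meets $Y_1\subseteq Y_1^+$. Hence $E-m\in e$ for all $m\in E$.

\item \emph{If $m\in E$, $f\in\bF$ and $f_0=u$, then $f\gamma^m\in u\circ B$.}
\plist
\item For $n\in E$, apply Lemma \ref{lem:tools}(e) in each coordinate. This gives
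$d_n\in\bF$ with $\bF'd_n\gamma^n\subseteq u\circ B_n$. As $U_0=G$, we may take the
$0$-th coordinate of $d_n$ to be $u$.
\item Put $R=\bigcup_{n\in E}\bF'd_n\gamma^{n-m}$. Then
$(u\circ R)\gamma^m\subseteq u\circ B$, and $u\circ R$ is invariant under right
multiplication by $\bF'$. So it suffices to show that $u\circ R$ meets $f\bF'$.
\item For $n\in E-m$ put $a_n=\gamma^{-n}d_{m+n}\gamma^n\in\bF$. Choose $a\in\bF$ with
$0$-th coordinate $u$ such that $\pi(a)=\lim_{n\to e}\pi(a_n)$.
\item By \eqref{eq:FinN} there is a net $p_ih_i\gamma^{n_i}\to fa^{-1}$ with $p_i\in L$,
$h_i\in\bF'$ and $n_i\to e$. We may assume $n_i\in E-m$. By absorbing the $0$-th
coordinate of $h_i$ into $p_i$, we may also assume that this coordinate is $u$. Then
$p_i\to u$.
\item The points $(p_ih_i\gamma^{n_i})a_{n_i}=p_ih_id_{m+n_i}\gamma^{n_i}$ lie in
$p_iR$. So they have a cluster point $y\in u\circ R$.
\item Then $uy\in u\circ R$, and Lemma \ref{lem:tools}(b) gives
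$uy\in fa^{-1}a\bF'=f\bF'$.
\pliste

\item \emph{If $U$ is large, there are $b\in U_1$ and $y\in B$ with $U_{j+1}\in by_j$
for $1\le j<k$.}
\plist
\item Take $m\in E$. The open set $\overline U\gamma^{-m}$ meets $Y_1\subseteq N$, and
$E-m\in e$. So there are $n\in E$, $p\in L$ and $h\in\bF'$ with
$ph\gamma^n\in\overline U$.
\item Put $q=ph_1g^n$, so that $U_1\in q$. Define $f\in\bF$ by $f_0=f_k=u$ and
$f_j=(h_1^{-1}h_{j+1})^{g^n}$ for $1\le j<k$. Then
\[
qf_jg^{jn}=ph_{j+1}g^{(j+1)n}\in\overline{U_{j+1}}\qquad(1\le j<k).
\]
\item By the previous step, $qf\gamma^n\in q\circ(u\circ B)=q\circ B$. The set
$O=\{z\mid U_{j+1}\in z_j\text{ for }1\le j<k\}$ is a neighbourhood of this point.
\item Hence $\{b\mid bB\cap O\ne\emptyset\}$ belongs to $q$, and so it meets $U_1$.
\pliste

\item Now let $A_1,\dots,A_k$ be as in (c). The tuple $U^0=(G,A_1,\dots,A_k)$ is large,
as witnessed by $n=0$. Given a large $U^i$, choose $b_i\in U^i_1$ and $y$ as in the
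previous step. Put
\[
U^{i+1}_j=U^i_j\cap b_i^{-1}U^i_{j+1}\cap\{s\in\Fin\mid\min s>\max b_i\}
\qquad(1\le j\le k),
\]
where $U^i_{k+1}$ stands for $G$. The coordinates of $y$ lie in $\delta\Fin$, so $y$
witnesses that $U^{i+1}$ is large.

\item The sequence $(b_i)$ is ordered. Induction on $j\le k$ shows that
\[
b_{i_1}\cup\dots\cup b_{i_j}\in U^{i_1}_j\subseteq A_j\qquad(i_1<\dots<i_j).
\]
This is clear for $j=1$. For $j>1$, the union of the last $j-1$ terms lies in
$U^{i_2}_{j-1}\subseteq U^{i_1+1}_{j-1}\subseteq b_{i_1}^{-1}U^{i_1}_j$.
\pliste\end{proof}

\section{Losing colours and sparse sums}\label{sec:main}

We return to the sets $S_{k,r}$. The main result reads as follows.

\begin{Theorem}[Sparse Finite Sums Theorem]\label{thm:main}
Let $A\subseteq\N$ contain the finite sums of some infinite sequence.
\begin{compactenum}[\upshape(a)]
\item For every $k\ge1$ there is $S_k\subseteq A$ such that every finite colouring of
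$S_k$ has a monochromatic $FS_{\le k}(\mathbf x)$ with $\mathbf x$ strictly increasing,
while $S_k$ contains no $FS_{\le k+1}(\mathbf y)$.
\item There is $S_\infty\subseteq A$ such that every finite colouring of $S_\infty$ has
a colour class containing sets $FS_{\le k}(\mathbf x^k)$ for all $k$, while $S_\infty$
contains no $FS(\mathbf y)$.
\end{compactenum}
\end{Theorem}

The proof goes down the tower $X_0\supseteq X_1\supseteq\dots\supseteq X_r$. The
following notion records the state after $i$ steps.

\begin{Definition}[Depth]
Let $i\le r$ and $u\in J$. A $\tau$-closed subgroup $H$ of $uL$ with
$H\subseteq\delta\Fin$ has \emph{depth $i$} if
\begin{itemize}
\item $\varphi[H]\subseteq W_i$, and every member of $W_i$ agrees on $X_i$ with
$\varphi_h$ for some $h\in H$;
\item every $h\in H$ contains the sets $\{s\mid\varphi_s(0)_j\in D\}$ for $j<i$.
\end{itemize}
\end{Definition}

\begin{prose}
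Along a member of $H$, the first $i$ coordinates of $\varphi_s(0)$ tend to zero, but
they do so inside $D$. The remaining coordinates are still completely free.
\end{prose}

By Lemma \ref{lem:tauphi}(a), each $H_u$ has depth $0$.

\begin{Lemma}[Going down one level]\label{lem:down}
Let $H$ have depth $i<r$. Then there are groups $H^1,\dots,H^k\subseteq\cl(H)$ of depth
$i+1$ with the following property. If $A\subseteq\Fin$ and $\overline A$ meets every
$H^j$, then $FU_{\le k}(\mathbf s)\subseteq A$ for some ordered $\mathbf s$.
\end{Lemma}

\begin{spoiler}
We apply Theorem \ref{thm:key} to the $i$-th coordinate. Every map that acts only on the
later coordinates is a commutator with $\varphi_g^{\,n}$, for every $n$. So it survives
all the way down to the core.
\end{spoiler}

\begin{proof}\plist
\item By Lemma \ref{lem:tauphi}(c), $\chi(h)=\varphi_h(0)_i$ is a $\tau$-continuous
homomorphism from $H$ to $\Z_\ell$. It is surjective because $H$ has depth $i$.

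\item Fix $e$ as in Section \ref{sec:key}. There is $a\in\{1,\dots,\ell-1\}$ with
$E_0=\{n\mid\lead(n)=a\}\in e$. Choose $g\in H$ with $\chi(g)=a^{-1}$. Take the groups
$F_\alpha$, the core $F$ and the idempotents $v_j$ from Section \ref{sec:key}, and put
$H^j=v_jF$.

\item By Lemma \ref{lem:tools}(d) and Theorem \ref{thm:key}(a), $H^j$ is a
$\tau$-closed subgroup of $v_jL$ contained in $\cl(H)\subseteq\delta\Fin$. The claim
about $A$ is Theorem \ref{thm:key}(c). It remains to check the depth.

\item For $w\in W_{i+1}$ let $R(w)$ be the set of all $h\in H$ such that $\varphi_h$
agrees with $w$ on $X_i$. It is $\tau$-closed by Lemma \ref{lem:tauphi}(b). \emph{We
claim that every $R(w)$ meets every $F_\alpha$.}
\plist
\item For $\alpha=0$, note that $R(w)$ is nonempty and that $\chi$ vanishes on it. Limit
stages follow from $\tau$-compactness. So assume the claim for $\alpha<\lambda$, and fix
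$w\in W_{i+1}$.
\item Split $X_i$ into the slices $\{x\in X_i\mid x_i=z\}$ for $z\in\Z_\ell$. The
restriction to $X_i$ of a map $b\in W_{i+1}$ is the same thing as an arbitrary family
$(b^{(z)})_z$ of triangular maps of the slices.
\item Let $n\ge1$ and $t=\varphi_g^{\,n}$. Then $t$ maps the slice $z$ onto the slice
$z+n/a$. On $X_i$, the equation $b^{-1}t^{-1}bt=w$ says
\[
b^{(z+n/a)}=t\,b^{(z)}w^{(z)}t^{-1}\qquad(z\in\Z_\ell).
\]
The element $n/a$ has infinite order in $\Z_\ell$. So we can solve this equation by
choosing $b^{(z)}=\mathrm{id}$ at one point of each coset of $(n/a)\Z$ and using the
recursion in both directions.
\item For this $b$, pick $f_n\in R(b)\cap F_\alpha$ by the inductive hypothesis. Then
$f_n^{-1}f_n^{g^n}\in R(w)\cap F_\alpha$. By \eqref{eq:rigid},
$\rho_\alpha(f_n^{-1}f_n^{g^n})\to1$ along $e$.
\item The set $\rho_\alpha[R(w)\cap F_\alpha]$ is compact, so it contains $1$. Thus
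$R(w)$ meets $F_{\alpha+1}$.
\pliste

\item We have $\varphi_{v_jf}=\varphi_f$ for $f\in F$, and $F\subseteq\ker\chi$.
Together with the claim, this gives the first condition of depth $i+1$ for $H^j$.

\item For the coordinates below $i$, the second condition passes from $H$ to $\cl(H)$.
For the coordinate $i$, let $f\in F$, $n\in E_0$ and $1\le j\le k$. Then
$\varphi_{v_jfg^{jn}}(0)_i=jn/a$ has leading digit $j$, so it lies in the open set $D$.
Hence $v_jfg^{jn}$ contains $\{s\mid\varphi_s(0)_i\in D\}$. By Theorem
\ref{thm:key}(b), so does every member of $H^j$.
\pliste\end{proof}

\begin{Proposition}[The partition property]\label{prop:ramsey}
Whenever $S_{k,r}$ is coloured with $r$ colours, some colour class contains
$FU_{\le k}(\mathbf s)$ for an ordered sequence $\mathbf s$.
\end{Proposition}

\begin{proof}\plist
\item Assume that no class does. Say that a group $H$ \emph{sees} a colour class $A$ if
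$\overline A$ meets $H$. As $\overline A$ is open, a group inside $\cl(H)$ sees only
classes that $H$ sees.
\item Every group $H$ of depth $i\le r$ sees some class. Indeed, choose $h\in H$ with
$\varphi_h(0)_j=1$ for $i\le j\le r$. The sets $D$ and $1+\ell\Z_\ell$ are
neighbourhoods of $1$, so the second condition of depth gives $S_{k,r}\in h$.
\item Let $H$ have depth $i<r$, and let $A$ be a class that it sees. By our assumption,
one of the groups $H^j$ of Lemma \ref{lem:down} does not see $A$. This group has depth
$i+1$ and sees strictly fewer classes than $H$.
\item Start at depth $0$. After $r$ steps we reach a group of depth $r$ that sees no
class, a contradiction.
\pliste\end{proof}

It remains to put the sets for different $r$ together and to move from unions to sums.
For this we use sequences with sufficient growth, cf.~\cite[Section 2]{Kr}.

\begin{proof}[Proof of Theorem \ref{thm:main}]\plist
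\item By grouping terms, find $\mathbf z$ with $FS(\mathbf z)\subseteq A$ and
$z_n>4\sum_{i<n}z_i$ for all $n$. Representations $\sum c_nz_n$ with
$c_n\in\{0,1,2\}$ are then unique. So the sum of two members of $FS(\mathbf z)$ lies in
$FS(\mathbf z)$ only if their supports are disjoint.
\item Choose increasing maps $\iota_{k,r}:\omega\to\omega$, for $k,r\ge1$, with pairwise
disjoint ranges. Put
\[
T_{k,r}=\Bigl\{\sum_{n\in s}z_{\iota_{k,r}(n)}\Bigm| s\in S_{k,r}\Bigr\},\qquad
S_k=\bigcup_rT_{k,r},\qquad S_\infty=\bigcup_kS_k.
\]
\item An $r$-colouring of $S_k$ induces an $r$-colouring of $S_{k,r}$. Proposition
\ref{prop:ramsey} gives a monochromatic $FS_{\le k}(\mathbf x)$ with $\mathbf x$
strictly increasing. For a finite colouring of $S_\infty$, one class works for
infinitely many $k$, and hence for all $k$.
\item Suppose that $FS_{\le2}(\mathbf y)\subseteq S_\infty$. Then the supports of the
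$y_n$ are pairwise disjoint, and the union of any two lies in the range of a single
$\iota_{k,r}$. So all supports lie in the range of the same $\iota_{k,r}$. A finite sum
from $\mathbf y$ then belongs to $S_\infty$ only if it belongs to $T_{k,r}$.
\item By Proposition \ref{prop:sparse}, $FS_{\le k+1}(\mathbf y)\not\subseteq S_\infty$
for this $k$. This proves the negative statements in both (a) and (b).
\pliste\end{proof}

\begin{Corollary}[The hierarchy is strict]
We have
\[
\Sigma_1\supsetneq\Sigma_2\supsetneq\Sigma_3\supsetneq\cdots
\qquad\text{and}\qquad\bigcap_k\Sigma_k\supsetneq\Gamma .
\]
In fact every weakly summable ultrafilter lies in the closure of each
$\Sigma_k\setminus\Sigma_{k+1}$ and in the closure of
$(\bigcap_k\Sigma_k)\setminus\Gamma$. In particular this applies to all idempotent and
all strongly summable ultrafilters.
\end{Corollary}

\begin{proof}\plist
\item Let $A\in p\in\Gamma$, and take $S_k,S_\infty\subseteq A$ from Theorem
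\ref{thm:main}.
\item Finitely many sets that contain no $FS_{\le k}(\mathbf x)$ cannot cover $S_k$. So
some ultrafilter contains $S_k$ and none of these sets. It lies in
$\overline A\cap(\Sigma_k\setminus\Sigma_{k+1})$.
\item The same argument applies to $S_\infty$ and the family of all sets that, for some
$k$, contain no $FS_{\le k}(\mathbf x)$.
\pliste\end{proof}

Theorem \ref{thm:main} shows that the partition property for sums of bounded length can
hold on a set where the Finite Sums Theorem fails even for one colour. Its proof does
use idempotent ultrafilters, so it makes no claim about logical strength. It also
excludes only infinite sequences. This leaves the following questions.

\begin{Question}\leavevmode
\begin{itemize}
\item Can $S_k$ be chosen so that it does not even contain all sums of a finite sequence
$y_0,\dots,y_k$?
\item Is $\Sigma_{k+1}$ nowhere dense in $\Sigma_k$ for every $k$?
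\item Does Proposition \ref{prop:ramsey} have a purely combinatorial proof?
\end{itemize}
\end{Question}

\end{document}
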